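\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{Monochromatic Boxes by a Single Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A grid $[a_1]\times\cdots\times[a_d]$ is {\it $c$-guaranteed} if each of its $c$-colorings is constant on some product of $d$ two-element sets. Cooper, Fenner, and Purewal proved that hereditarily large grids are $c$-guaranteed, and that minimal $c$-guaranteed grids have volume $O(c^{(3^d-1)/2})$. We obtain both theorems from one short pigeonhole argument, which cuts the grid after its last prefix of small volume. The constants in the first theorem improve, and the bound in the second becomes $(2c)^{(3^d-1)/2}$.
\end{abstract}

\section{Introduction}

Write $[t]=\{1,\ldots,t\}$. The {\it grid} with sides $a_1,\ldots,a_d$ is $R=[a_1,\ldots,a_d]=[a_1]\times\cdots\times[a_d]$. Its {\it volume} is $|R|$, and it is {\it monotone} if $a_1\le\cdots\le a_d$. A {\it box} in $R$ is a product of two-element subsets, one from each factor. We call $R$ {\it $c$-guaranteed} if every map $R\to[c]$ is constant on some box, and {\it $c$-colorable} otherwise. A $c$-guaranteed grid remains so when its sides are permuted or increased. The $d$-dimensional $c$-guaranteed grids that are minimal under inclusion are the {\it obstructions}, and $\cO(c,d)$ is the set of them.

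That all grids with long enough sides are $c$-guaranteed is a case of the Product Ramsey Theorem (see \cite{GRS}). Quantitative density versions go back to K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST} and to Erd\H{o}s \cite{E}. Exact results for few colors appear in \cite{FGGP} for $d=2$ and in \cite{AM} for $d=3$. Our subject is the following theorem of Cooper, Fenner, and Purewal, which treats all $c$ and $d$ and allows very unequal sides.

\begin{theorem}[{\cite[Theorems 4.1 and 5.1]{CFP}}]\label{thm:CFP}
Let $c,d\ge1$ be integers.
\begin{enumerate}
\item[(a)] Put $C_j=(d2^d)^{\frac32(3^{j-1}-1)}$. A monotone grid $[a_1,\ldots,a_d]$ satisfying $a_1\cdots a_j>C_jc^{(3^j-1)/2}$ for every $j\in[d]$ is $c$-guaranteed.
\item[(b)] Every grid in $\cO(c,d)$ has volume $O(c^{(3^d-1)/2})$.
\end{enumerate}
\end{theorem}

The proof in \cite{CFP}, the only earlier one we know of, counts monochromatic boxes by Cauchy--Schwarz and controls the count through three successive recurrences. Part (a) then takes an induction in which the grid is split repeatedly, the number of colors grows, and the hypothesis is verified afresh after each split. Part (b) takes a separate iteration over ``pinch points.''

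We cut the grid only once, after its {\it last} prefix of small volume. Every side beyond this cut is long on its own, so an elementary density lemma handles all of these sides together. This proves (a) and (b) at the same time, without the box count, the recurrences, or the repeated splitting. Two ingredients are kept from \cite{CFP}: labeling a slice by a monochromatic box and its color, and combining monotonicity with the inequality in (\ref{eqn:s}) below. The density lemma is also known. Bar\'at, F\"uredi, Kantor, Kim, and Patk\'os \cite[Theorem 3.1]{BFKKP} proved a slightly sharper form while studying set families. We prove everything that we use.

Section~\ref{sec:squares} shows how to extend a $c$-guaranteed grid to higher dimensions. Section~\ref{sec:cut} makes the cut and proves (a), and Section~\ref{sec:volume} reads off (b). The last two sections are not needed for Theorem~\ref{thm:CFP}. They recover the bound of \cite{CFP} on the number of obstructions and the order of magnitude of the least volume of a $c$-guaranteed grid.

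Throughout, $c$ and $d$ are positive integers, and implied constants depend only on $d$. The {\it density} of $S\subseteq R$ is $|S|/|R|$. The {\it prefixes} of $R$ are the grids $R_j=[a_1,\ldots,a_j]$ for $0\le j\le d$. Here $R_0$ is a single point, which we regard as a box, so $R_0$ has volume $1$ and is $c$-guaranteed. We set $s_j=(3^j-1)/2$ and note that
\begin{equation}\label{eqn:s}
s_{i+n}-s_i=3^is_n\ge 3^i\,n2^{n-1},
\end{equation}
since $2s_n=(2+1)^n-(2-1)^n\ge 2n2^{n-1}$ by the binomial theorem.

\section{Repeated squaring extends $c$-guaranteed grids}\label{sec:squares}

For integers $b\ge2$ and $n\ge1$, let $T_n(b)=[b,b^2,b^4,\ldots,b^{2^{n-1}}]$.

\begin{theorem}\label{thm:extend}
If $Q$ is a $c$-guaranteed grid, possibly of dimension $0$, and $b\ge2c|Q|^2$, then $Q\times T_n(b)$ is $c$-guaranteed.
\end{theorem}

The theorem rests on the density lemma. Its proof intersects two layers, as in \cite{E}, and uses the inequality $\binom m2\ge m-1$ for integers $m\ge0$, as in \cite{BFKKP}.

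\begin{lemma}\label{lem:density}
Every set $S\subseteq T_n(b)$ of density at least $2/b$ contains a box.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $|S|\ge2$, as required. Otherwise $T_n(b)=[b]\times T$, where $T=T_{n-1}(b^2)$. For $y\in T$, let $m_y$ be the number of $x$ with $(x,y)\in S$. Then
$$
\sum_{y\in T}\binom{m_y}{2}\ge\sum_{y\in T}(m_y-1)=|S|-|T|\ge|T|.
$$
There are fewer than $b^2/2$ pairs $P\subseteq[b]$, so for one of them the set $\{y\in T: P\times\{y\}\subseteq S\}$ has density at least $2/b^2$ in $T$. By induction it contains a box $B$, and $P\times B\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Fix a $c$-coloring. Label each $y\in T_n(b)$ by a box $A\subseteq Q$ and a color $k$ such that all of $A\times\{y\}$ has color $k$. Two opposite corners determine a box, so there are at most $c|Q|^2\le b/2$ labels. Some label $(A,k)$ therefore occurs on a set of density at least $2/b$. This set contains a box $B$ by Lemma~\ref{lem:density}, and $A\times B$ is monochromatic.
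\end{proof}

\section{The last small prefix decides}\label{sec:cut}

\begin{theorem}\label{thm:hereditary}
If $c<a_1\le\cdots\le a_d$ and $a_1\cdots a_j>(2c)^{s_j}$ for $2\le j\le d$, then $R=[a_1,\ldots,a_d]$ is $c$-guaranteed.
\end{theorem}

This contains Theorem~\ref{thm:CFP}(a), because $C_1=1$ and, for $2\le j\le d$,
$$
C_j=(d2^d)^{s_j-1}\ge8^{s_j-1}\ge2^{s_j}.
$$
Call a prefix $R_j$ {\it small} if $|R_j|\le(2c)^{s_j}$, or equivalently, if $2c|R_j|^2\le(2c)^{3^j}$. The prefix $R_0$ is always small.

\begin{lemma}\label{lem:cut}
Let $R=[a_1,\ldots,a_d]$ be monotone, and let $R_i$ be its last small prefix. If $i<d$ and $R_i$ is $c$-guaranteed, then $R$ properly contains a $c$-guaranteed grid of dimension $d$.
\end{lemma}

\begin{proof}
Put $b=(2c)^{3^i}$. For $1\le n\le d-i$, the prefix $R_{i+n}$ is not small, so monotonicity and (\ref{eqn:s}) give
$$
a_{i+n}^{\,n}\ge\frac{|R_{i+n}|}{|R_i|}>(2c)^{s_{i+n}-s_i}\ge b^{\,n2^{n-1}}.
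$$
Thus $a_{i+n}>b^{2^{n-1}}$, and $R$ properly contains $R_i\times T_{d-i}(b)$. Since $b\ge2c|R_i|^2$, that grid is $c$-guaranteed by Theorem~\ref{thm:extend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
As $a_1>c$, both $R_0$ and $R_1$ are $c$-guaranteed. This settles $d=1$. For $d\ge2$, one of these two is the last small prefix, and Lemma~\ref{lem:cut} applies.
\end{proof}

\section{The volume of an obstruction}\label{sec:volume}

The same lemma gives Theorem~\ref{thm:CFP}(b), with an explicit constant.

\begin{theorem}\label{thm:volume}
Every $R\in\cO(c,d)$ satisfies $|R|\le(2c)^{(3^d-1)/2}$.
\end{theorem}

\begin{proof}
We may take $R$ to be monotone. Each prefix of $R$ is $c$-guaranteed, since a coloring of a prefix with no monochromatic box would give such a coloring of $R$ by ignoring the later coordinates. By Lemma~\ref{lem:cut} and the minimality of $R$, the last small prefix must be $R$ itself.
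\end{proof}

The exponent is best possible, by the construction in \cite[Proposition 5.3]{CFP}.

\section{The number of obstructions}\label{sec:count}

The next statement is an explicit form of \cite[Theorem 6.1]{CFP}. We follow the division into blocks used there, with Theorem~\ref{thm:extend} supplying the bounds on the sides.

\begin{theorem}
For $d\ge3$,
$$
|\cO(c,d)|\le d!\,2^{d-1}(2c)^{(17\cdot3^{d-3}-1)/2}.
$$
\end{theorem}

\begin{proof}
At the cost of the factor $d!$, we count only monotone obstructions $R$. Suppose $R_i$ is small and $i<d$. As above, $R_i$ is $c$-guaranteed, and hence so is $R_i\times T_{d-i}((2c)^{3^i})$. Since $R$ cannot properly contain this grid, some $n\in[d-i]$ satisfies
\begin{equation}\label{eqn:block}
a_{i+1}\le\cdots\le a_{i+n}\le(2c)^{3^i2^{n-1}}.
\end{equation}
By (\ref{eqn:s}), the upper bounds on these $n$ sides have product at most $(2c)^{s_{i+n}-s_i}$, so $R_{i+n}$ is again small. Starting from $i=0$, we can therefore divide $[d]$ into consecutive blocks, each satisfying (\ref{eqn:block}).

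Fix one of the $2^{d-1}$ possible divisions, and let $n$ be the length of its last block. By minimality, an obstruction is determined by $a_1,\ldots,a_{d-1}$. The bounds (\ref{eqn:block}) leave at most $(2c)^E$ choices for these sides, where
$$
E=s_{d-n}+3^{d-n}(n-1)2^{n-1}=\frac{3^{d-n}u_n-1}{2},\qquad u_n=1+(n-1)2^n.
$$
Now $(u_1,u_2,u_3)=(1,5,17)$, and $3u_n-u_{n+1}=2+(n-3)2^n>0$ for $n\ge3$. Hence $u_n\le17\cdot3^{n-3}$ for all $n\ge1$, which gives the stated exponent.
\end{proof}

\section{The least volume that forces a box}\label{sec:least}

Let $V(c,d)+1$ be the least volume of a $c$-guaranteed grid of dimension $d$. It is shown in \cite{CFP} that $V(c,d)=\Theta(c^{2^d-1})$. For completeness we recover this too, although for $d\ge5$ our upper constant is larger than the one in \cite[Corollary 3.6]{CFP}. In the lower bound we replace the Local Lemma by the counting argument of Wanless and Wood \cite{WW}, which builds on work of Rosenfeld \cite{R}.

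\begin{theorem}
We have $c^{2^d-1}/(e2^d)<V(c,d)<(2c)^{2^d-1}$.
\end{theorem}

\begin{proof}
The grid $T_d(2c)$ has volume $(2c)^{2^d-1}$, and it is $c$-guaranteed by Theorem~\ref{thm:extend} with $Q$ a point.

For the lower bound, it suffices to color any grid $R$ with $|R|-1\le c^m/(e2^d)$, where $m=2^d-1$. Put $\beta=cm/(m+1)$. Since $(m/(m+1))^{m-1}>1/e$, we have $|R|-1\le(c-\beta)\beta^{m-1}$. Call a $c$-coloring of $S\subseteq R$ {\it good} if it has no monochromatic box, and let $N(S)$ count the good colorings. We show by induction on $|S|$ that $N(S\cup\{x\})\ge\beta N(S)$ for all $x\in R\setminus S$. As $N(\emptyset)=1$, this gives $N(R)>0$.

There are $cN(S)$ colorings of $S\cup\{x\}$ that are good on $S$. Each one that is not good is constant on a box $B\subseteq S\cup\{x\}$ through $x$. There are at most $|R|-1$ such boxes, since the corner opposite $x$ determines $B$. Given $B$, delete from $S$ all but one of the $m$ points of $B\setminus\{x\}$. The coloring is determined by its restriction to what remains, and this restriction is good. By induction there are at most $N(S)/\beta^{m-1}$ such restrictions. Therefore
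$$
N(S\cup\{x\})\ge\left(c-\frac{|R|-1}{\beta^{m-1}}\right)N(S)\ge\beta N(S),
$$
as claimed.
\end{proof}

\end{document}
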